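# Coverage in load-aware heterogeneous cellular networks at all thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhillon, Ganti and Andrews computed the coverage probability of a partially loaded $K$-tier Poisson network. Their formula assumes thresholds above 0 dB, Rayleigh fading, no noise and a common path-loss exponent $\alpha$. We remove all four assumptions. Our main result concerns the noiseless case with a common exponent. For all thresholds, loads and fading laws, the outage probability equals $\frac{\alpha}{2}\sum_\rho e^{\rho}$, summed over the zeros of one explicit entire function. The unique real zero alone gives the outage probability to within $e^{-2/\beta}$, where $\beta$ is the largest threshold. We also show that at light load $\varepsilon$ the outage probability is asymptotic to an explicit constant times $\varepsilon^{\lfloor 1/\beta\rfloor+2}$.

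## 1. Model and previous results

The base stations of tier $i=1,\dots,K$ form a homogeneous Poisson process in the plane with density $\lambda_i>0$. A user at the origin receives power $S=P_iH|x|^{-\alpha}$ from a station at $x$, where $\alpha>2$. Put $\delta=2/\alpha$. The fading variable $H\ge0$ has an arbitrary tier-dependent law with $0<\mathbb E H_i^\delta<\infty$. Each tier-$i$ station is active with probability $p_i\in(0,1]$ and is otherwise idle. The tiers, fading variables and activity indicators are independent.

Let $I$ be the total power received from active stations, let $W\ge0$ be the noise power, and put $T=I+W$. Tier $i$ has threshold $\beta_i\in(0,\infty]$. The value $\infty$ describes a closed-access tier, which interferes but cannot serve.

An active station *covers* the user if $S/(T-S)>\beta_i$, and an idle station covers the user if $S/T>\beta_i$. Let $N$ be the number of covering stations, and set
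$$P_c=\mathbb P(N\ge1),\qquad P_{\rm out}=1-P_c .$$
For $W=0$, this is the probability computed in Theorems 1 and 2 of [1].

We use the notation
$$a_i=\pi\lambda_iP_i^\delta\,\mathbb EH_i^\delta,\qquad b_i=p_ia_i,\qquad A_i=(1-p_i)a_i\beta_i^{-\delta},\qquad \tau_i=\frac{\beta_i}{1+\beta_i},$$
$$A=\sum_iA_i,\qquad b=\sum_i b_i,\qquad \eta=\Gamma(1-\delta)b,\qquad \beta=\max_i\beta_i,\qquad \tau=\max_i\tau_i .$$
For a closed tier, $A_i=0$ and $\tau_i=1$. An active station covers exactly when $S>\tau_iT$.

By the mapping theorem, the received powers of the active and idle stations of tier $i$ form independent Poisson processes. Their mean numbers of points above $x$ are $b_ix^{-\delta}$ and $(1-p_i)a_ix^{-\delta}$ (see [3, Lemma 1]). In particular, $\mathbb Ee^{-zI}=e^{-\eta z^\delta}$.

### Previous results

**Partial load.** Theorem 1 of [1] gives $P_c$ as an infinite series of hypergeometric terms, for Rayleigh fading, $W=0$ and all $\beta_i>1$. I know of no exact result for this model below 0 dB. For nearest-station association with Rayleigh fading, which is a different rule, Lee and Huang [8] found that outage is asymptotically linear in the load.

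**Full load.** When every $p_i=1$, all thresholds have been treated. Madhusudhanan, Restrepo, Liu and Brown [2] give transform-inversion integrals allowing arbitrary fading, noise and tier-dependent exponents. Błaszczyszyn and Keeler [3] give the law of $N$ as a finite sum of integrals whose dimension grows as the thresholds decrease. These formulas do not include partial load, because an idle station can serve without interfering.

**One fully loaded tier.** Here the noiseless problem is that of the ratio of a stable sum to its largest term [4, 5]. Its Laplace transform has poles at the zeros of a confluent hypergeometric function, and the real zero governs the tail. See Godrèche, Majumdar and Schehr [6], and [7] for the use of this tail in cellular networks.

## 2. Results

Define the entire functions
$$\varphi(z)={}_1F_1(-\delta;1-\delta;-z)=1+\delta\int_0^1(1-e^{-zx})x^{-1-\delta}dx,$$
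$$D_i(z)=A_i+b_i\tau_i^{-\delta}\varphi(\tau_iz),\qquad D=\sum_iD_i .$$
Equivalently,
$$D(z)=D(0)+\int_0^\tau(1-e^{-zx})\nu(x)\,dx,\qquad \nu(x)=\delta x^{-1-\delta}\sum_ib_i\mathbf 1\{0<x\le\tau_i\}. \tag{1}$$
On the real line, $D$ is strictly increasing, $D(0)>0$ and $D(-\infty)=-\infty$. It therefore has a unique real zero $-r$, and $r>0$.

**Theorem 1.** *Let $W=0$. The following hold for all thresholds, loads and fading laws.*

*(a) Summing over the complex zeros of $D$ with multiplicity,*
$$P_c=1-\frac\alpha2\sum_{D(\rho)=0}e^{\rho}. \tag{2}$$
*The series converges absolutely.*

*(b) If $\beta<\infty$ and $s=r\tau$, then*
$$\Big|P_{\rm out}-\frac\alpha2e^{-r}\Big|\le\exp\Big(-\frac{s\coth(s/2)}{\beta}\Big)\le e^{-2/\beta}. \tag{3}$$

The last bound does not depend on the number of tiers, densities, powers, loads, fading laws or path-loss exponent. If all thresholds are at most $-10$ dB, solving one monotone scalar equation gives $P_c$ to within $2.1\times10^{-9}$.

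For one fully loaded tier, (2) is the expansion over the poles described in [6]. To my knowledge, the extension to partial loads and unequal thresholds is new, and (3) is new even for one fully loaded tier.

**Corollary 2.** *Let $W=0$ and $\beta_i=\theta c_i$, with fixed $c_i\in(0,\infty)$. Let $\kappa>0$ be the solution of*
$$\sum_ia_ic_i^{-\delta}\big[1-p_i+p_i\varphi(-c_i\kappa)\big]=0. \tag{4}$$
*As $\theta\to0$, we have $\theta r\to\kappa$ and, for some $c_0>0$,*
$$P_{\rm out}=\frac\alpha2e^{-r}\big(1+O(e^{-c_0/\theta})\big).$$
*Adding a tier with load $p'$ and threshold $\theta c'$ strictly increases the outage exponent $\kappa$ if and only if*
$$p'<\frac1{1-\varphi(-c'\kappa)}. \tag{5}$$

For equal thresholds, (5) becomes $p'<\sum p_ia_i/\sum a_i$, the criterion of [1, Corollary 4].

**Theorem 3 (light load).** *Let $W=0$, $\beta<\infty$ and $p_i=\varepsilon q_i$, with fixed $q_i>0$. Put*
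$$n=\lfloor1/\beta\rfloor+2,\qquad A_0=\sum_ia_i\beta_i^{-\delta},\qquad \nu_0(x)=\delta x^{-1-\delta}\sum_iq_ia_i\mathbf 1\{0<x\le\tau_i\}.$$
*Then the $n$-fold convolution satisfies $0<\nu_0^{*n}(1)<\infty$, and*
$$P_{\rm out}\sim\frac{\nu_0^{*n}(1)}{\delta nA_0^n}\,\varepsilon^n\qquad(\varepsilon\to0). \tag{6}$$
*If the user must instead connect to the strongest station, active or idle, the outage probability is at least a positive constant times $\varepsilon^{n-1}$.*

Maximum-SIR and strongest-station association are identified in [1], but they differ under partial load, even with one tier. Suppose an idle station has power $1.1$, an active station has power $1$, and the other active stations total $0.1$. The two SIRs are then $1$ and $10$. Theorem 3 shows that the ratio of the two outage probabilities is unbounded at light load.

The last theorem removes the remaining assumptions of [1]. Its two parts adapt the approaches of [3] and [2], respectively, to idle stations.

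**Theorem 4.** *Let $W\ge0$, with arbitrary thresholds, loads and fading laws.*

*(a) Let $\mu$ be the measure with an atom of mass $A$ at $0$ and density $\delta x^{-1-\delta}\sum_ib_i\mathbf 1\{x>\tau_i\}$ on $(0,\infty)$. For $n\ge1$,*
$$B_n:=\mathbb E\binom Nn=\frac{\int_0^\infty z^{n\delta-1}e^{-Wz-\eta z^\delta}dz}{n!\,\Gamma(n\delta)}\int_{[0,1)}(1-x)^{n\delta-1}\mu^{*n}(dx). \tag{7}$$
*Moreover, $P_c=\sum_{n\ge1}(-1)^{n-1}B_n$, with absolute convergence.*

*(b) Allow each tier its own exponent $\alpha_i>2$, and define $a_i,b_i,A_i,D_i$ using $\delta_i=2/\alpha_i$. For $0\le w\le1$, put*
$$\Psi_w(t,z)=\sum_i\Big[w\,b_i\Gamma(1-\delta_i)z^{\delta_i}+(1-w)t^{-\delta_i}D_i(tz)\Big].$$
*Then*
$$\mathbb Ew^N=\frac1{2\pi}\int_W^\infty\Big(\int_{\mathbb R}e^{\mathrm iy(t-W)-\Psi_w(t,\mathrm iy)}dy\Big)dt. \tag{8}$$
*This determines the law of $N$, and $w=0$ gives $P_{\rm out}$.*

As an illustration, take one tier with $\alpha=4$, $\beta=1$ and $W=0$. The real zero is already accurate at 0 dB:

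| Load $p$ | $r$ | $2e^{-r}$ | $P_{\rm out}$ from (7) |
|---|---|---|---|
| $1$ | 1.708 | 0.362 | 0.363 |
| $1/2$ | 2.637 | 0.143 | 0.144 |

## 3. A logarithmic derivative

Throughout Sections 3–6, $W=0$. Hats denote Laplace transforms, and $C$ denotes a constant that may change from line to line.

Give a tier-$i$ station the *score* $S/\tau_i$ if it is active and $S/\beta_i$ if it is idle. The positive scores form a Poisson process with mean number $D(0)\ell^{-\delta}$ above $\ell$. Hence the largest score $Z$ is almost surely finite, positive and attained once. Set
$$Q=I/Z,\qquad u(t)=\mathbb P(Q\ge t).$$
A station covers exactly when its score exceeds $I$. Thus $P_{\rm out}=u(1)$.

**Lemma 5.** *The function $u$ is continuous on $[0,\infty)$. Every zero of $D$ other than $-r$ has real part less than $-r$. For $\operatorname{Re}z>0$,*
$$\hat u(z)=\frac{D'(z)}{\delta D(z)}. \tag{9}$$

*Proof.* Since $D(-r)=0$, (1) gives
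$$D(z)=\int_0^\tau(e^{rx}-e^{-zx})\nu(x)\,dx.$$
This has positive real part when $\operatorname{Re}z\ge-r$ and $z\ne-r$, which proves the statement about zeros.

We now condition on the maximum, as in Darling [4]. Given $Z=\ell$ and the tier and activity of the maximizing station, the other stations form the original Poisson process restricted to scores below $\ell$. Their total active power is infinitely divisible with infinite Lévy measure. Such a law has no atoms [9, Theorem 27.4]. Hence $Q$ has no atoms and $u$ is continuous.

For $z>0$, the Poisson Laplace functional and the substitution $S=\ell x$ give
$$\mathbb E\big[e^{-zI/\ell};Z\le\ell\big]=\exp\big(-\ell^{-\delta}D(z)\big).$$
Idle scores have intensity $A\delta\ell^{-1-\delta}$, and an idle maximizer contributes $0$ to $Q$. Active tier-$i$ scores have intensity $b_i\tau_i^{-\delta}\delta\ell^{-1-\delta}$, and such a maximizer contributes $\tau_i$. Put $M(z)=A+\sum_ib_i\tau_i^{-\delta}e^{-\tau_iz}$. The Mecke formula gives
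$$\mathbb Ee^{-zQ}=M(z)\int_0^\infty\delta\ell^{-1-\delta}e^{-\ell^{-\delta}D(z)}d\ell=\frac{M(z)}{D(z)}.$$
Integration by parts shows that $z\varphi'(z)=\delta(\varphi(z)-e^{-z})$, so $zD'=\delta(D-M)$. Since $\hat u(z)=(1-\mathbb Ee^{-zQ})/z$, we obtain (9) for $z>0$. Analytic continuation gives it for $\operatorname{Re}z>0$. ∎

## 4. Proof of Theorem 1(a)

Passing from a logarithmic derivative to a sum over zeros is the mechanism of the Poisson–Newton formula [10]. We need a pointwise identity, so we first estimate the zeros.

**Step 1: convergence.** By (1), $|D(z)|\le C(1+|z|)e^{\tau|z|}$. Thus $D$ has order at most one, and Hadamard's theorem gives
$$\sum_\rho|\rho|^{-1-\delta}<\infty,\qquad -\Big(\frac{D'}D\Big)'(z)=\sum_\rho\frac1{(z-\rho)^2}. \tag{10}$$

For $z>0$,
$$\varphi(z)-\Gamma(1-\delta)z^\delta=\delta\int_1^\infty e^{-zx}x^{-1-\delta}dx=\frac{\delta e^{-z}}z\int_0^\infty e^{-v}\Big(1+\frac vz\Big)^{-1-\delta}dv.$$
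By analytic continuation, the first and last expressions agree on $\mathbb C\setminus(-\infty,0]$.

Consider the region $\operatorname{Re}z<0$, $|\operatorname{Im}z|\ge|\operatorname{Re}z|$. There $|1+v/z|\ge|\operatorname{Im}z|/|z|\ge2^{-1/2}$, so
$$|D(z)-A-\eta z^\delta|\le C\,\frac{e^{\tau|\operatorname{Re}z|}}{|z|}.$$
Every sufficiently large zero in this region therefore satisfies
$$e^{\tau\operatorname{Re}\rho}\le C|\rho|^{-1-\delta}. \tag{11}$$
By Lemma 5, zeros outside the region satisfy $\operatorname{Re}\rho\le-|\rho|/\sqrt2$. After enlarging $C$, (11) thus holds for every zero. By (10), the series
$$U(t)=\sum_\rho e^{\rho t}$$
converges absolutely and uniformly on $[\tau,\infty)$.

**Step 2: identification.** Let $f$ be smooth with compact support in $(\tau,\infty)$, and put $F(z)=\int f(t)e^{zt}dt$. On the line $z=1+\mathrm iy$, $F$ decays faster than any power of $|y|$. Whenever $e^{-t}g(t)$ is integrable on $(0,\infty)$, Fourier inversion gives
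$$\int fg\,dt=\frac1{2\pi}\int_{\mathbb R}F(z)\hat g(z)\,dy,\qquad z=1+\mathrm iy.$$

By (9) and (10), the transform of $\delta tu(t)$ is $\sum_\rho(z-\rho)^{-2}$. The transform of $te^{\rho t}$ is $(z-\rho)^{-2}$. On our line $|z-\rho|\ge1$, so
$$|z-\rho|^{-2}\le(1+|z|)^2|\rho|^{-2}.$$
We may therefore exchange sum and integral, obtaining
$$\int f(t)\,\delta tu(t)\,dt=\sum_\rho\int f(t)\,te^{\rho t}dt=\int f(t)\,tU(t)\,dt.$$
Both $u$ and $U$ are continuous on $[\tau,\infty)$, so $\delta u=U$ there. Since $\tau\le1$, we may take $t=1$, which proves (2). ∎

## 5. Proof of Theorem 1(b) and Corollary 2

We derive a convolution identity and apply a maximum principle to it. Using a hazard rate to control convergence is an idea from renewal theory; compare [11].

**Step 1: a convolution identity.** Put
$$v(t)=\delta e^{rt}u(t),\qquad k(x)=\int_x^\infty e^{ry}\nu(y)\,dy.$$
The function $k$ vanishes for $x\ge\tau$ and is $O(x^{-\delta})$ at zero. For $z>r$, (9), (1) and $D(-r)=0$ give
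$$\hat v(z)=\frac{D'(z-r)}{D(z-r)},\qquad \hat k(z)=\frac{D(z-r)}z.$$
Their product $D'(z-r)/z$ is the transform of $t\mapsto\int_0^tye^{ry}\nu(y)\,dy$. For $t\ge\tau$, this function equals $\int_0^\tau k$. Uniqueness of Laplace transforms and continuity give
$$\int_0^\tau\big(v(t-x)-1\big)k(x)\,dx=0\qquad(t\ge\tau). \tag{12}$$

On $[0,\tau]$ we have $0\le v\le\delta e^s$. Taking $t=\tau$ in (12) shows that $1\le\delta e^s$. Hence
$$|v(t)-1|\le\delta e^s\qquad(0\le t\le\tau). \tag{13}$$

**Step 2: a hazard-rate bound.** For $0<x\le y$, (1) gives $\nu(y)\le\nu(x)\,x/y$. Therefore, for almost every $x\in(0,\tau)$,
$$\frac{k(x)}{-k'(x)}\le\int_x^\tau e^{r(y-x)}\frac xy\,dy\le\frac{e^{r(\tau-x)}-1}{r(\tau-x)}\;x\log\frac\tau x\le\frac{e^s-1}{2r}.$$
The second inequality is Chebyshev's integral inequality for one increasing and one decreasing function. The third uses the monotonicity of $(e^x-1)/x$ and the bound $x\log(\tau/x)\le\tau/e<\tau/2$.

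Put $\gamma=2r/(e^s-1)$. We have shown that $G(x)=e^{\gamma x}k(x)$ is nonincreasing on $(0,\tau]$. It is also locally absolutely continuous and nonconstant, with $G(\tau)=0$ and $xG(x)\to0$ as $x\to0$.

**Step 3: a maximum principle.** Put $\xi(t)=e^{\gamma t}(v(t)-1)$, and let $\xi_h(t)=h^{-1}\int_t^{t+h}\xi$ for $h>0$. The function $\xi_h$ is continuously differentiable, and (12) gives
$$\int_0^\tau\xi_h(t-x)G(x)\,dx=0\qquad(t\ge\tau).$$
Differentiate in $t$ and integrate by parts in $x$. The boundary terms vanish by Step 2, leaving
$$\int_0^\tau\big(\xi_h(t)-\xi_h(t-x)\big)\big(-G'(x)\big)\,dx=0\qquad(t>\tau).$$

Suppose $\xi_h$ reaches a level above its maximum on $[0,\tau]$. At the first time $t$ that it does so, the first factor is positive for every $x\in(0,\tau]$. The integral is then positive, a contradiction. The same argument applies to $-\xi_h$. Letting $h\to0$ and using (13),
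$$\sup_{t\ge0}|\xi(t)|\le\max_{[0,\tau]}|\xi|\le\delta e^{(r+\gamma)\tau}.$$
At $t=1$, this says
$$\big|u(1)-\delta^{-1}e^{-r}\big|\le e^{-(r+\gamma)(1-\tau)}. \tag{14}$$
Finally, $r+\gamma=r\coth(s/2)$, $(1-\tau)/\tau=1/\beta$ and $s\coth(s/2)\ge2$. This proves (3). ∎

**Proof of Corollary 2.** For each real $x$, as $\theta\to0$,
$$\theta^\delta D(-x/\theta)\to\sum_ia_ic_i^{-\delta}\big[1-p_i+p_i\varphi(-c_ix)\big].$$
These functions and their limit are strictly decreasing in $x$. Hence $\theta r\to\kappa$ and $s\to\kappa\max_ic_i\in(0,\infty)$. By (14), the relative error is at most
$$\delta e^s\exp\Big(-\frac{2s}{(e^s-1)\beta}\Big)=O(e^{-c_0/\theta}).$$
Adding a tier moves the root of (4) to the right exactly when the added term is positive at $\kappa$. That condition is $1-p'+p'\varphi(-c'\kappa)>0$, which is (5) because $\varphi(-c'\kappa)<1$. ∎

The corollary requires $W=0$. With noise, the user is in outage whenever no tier-$i$ station has power above $\beta_iW$, for every $i$. Thus $P_{\rm out}\ge\exp(-\sum_ia_i(\beta_iW)^{-\delta})$, which decays more slowly than $e^{-\kappa/\theta}$.

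## 6. Proof of Theorem 3

Since $1/\tau=1+1/\beta$, we can write $1/\tau=n-1+\zeta$ with $0\le\zeta<1$. Put $b_0=\sum_iq_ia_i$, so that $b=\varepsilon b_0$. Let $\Lambda(dx)=\delta x^{-1-\delta}dx$.

**Step 1: isolate the $n$ strongest active stations.** The ordered active powers can be represented as $(b/\Gamma_j)^{1/\delta}$, where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit-rate Poisson process. Their tiers are independent marks with probabilities $q_ia_i/b_0$. Neither the $\Gamma_j$ nor the marks depend on $\varepsilon$. Set
$$g=\Gamma_{n+1},\qquad \sigma=(b/g)^{1/\delta},\qquad Y=\sum_{j>n}(g/\Gamma_j)^{1/\delta},\qquad L=1+Y.$$

Given $(\Gamma_j)_{j>n}$, the $n$ largest powers, taken in random order, are independent with law $(b/g)\Lambda$ on $(\sigma,\infty)$. Given the active stations, the probability that no idle station covers is $e^{-AI^{-\delta}}$. Hence
$$b^{-n}P_{\rm out}=\mathbb E\Big[g^{-n}\int\mathbf 1\{\min_jx_j>\sigma\}\,\chi\,e^{-AI^{-\delta}}\,\Lambda^{\otimes n}(dx)\Big]. \tag{15}$$
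Here $I=\sum_jx_j+\sigma Y$, the indicator $\chi$ says that no active station covers, and the expectation includes the marks.

**Step 2: domination.** By symmetry, it suffices to consider $m=x_1\ge\cdots\ge x_n$. Where the integrand of (15) is nonzero,
$$m/\tau\le I\le x_1+\cdots+x_{n-1}+Lx_n\le nLm.$$
In particular,
$$\zeta m+\sum_{j=2}^{n-1}(m-x_j)\le Lx_n. \tag{16}$$
For small $\varepsilon$ we have $A\ge A_0/2$. The integrand, including $g^{-n}$, is then bounded by
$$g^{-n}\,\mathbf 1\{(16)\text{ holds}\}\exp\big(-\tfrac12A_0(nLm)^{-\delta}\big), \tag{17}$$
which does not depend on $\varepsilon$.

We claim that, for fixed $m$, the ordered tuples $(x_2,\dots,x_n)$ satisfying (16) have $\Lambda^{\otimes(n-1)}$-measure at most $CL^nm^{-(n-1)\delta}$. By scaling, take $m=1$.

- If $\zeta>0$, every coordinate is at least $\zeta/L$. The measure is at most $(L/\zeta)^{(n-1)\delta}$.
- If $\zeta=0$, then $n\ge3$, since $\tau<1$. The part with $Lx_n>1/2$ has measure at most $(2L)^{(n-1)\delta}$. On the remaining part, $x_2,\dots,x_{n-1}$ lie in $[1-Lx_n,1]\subset[1/2,1]$. For fixed $x_n$, these coordinates have measure at most $CLx_n$, and $\int_0^1x\,\Lambda(dx)<\infty$.

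This proves the claim. The integral of (17) over $x$ is therefore at most
$$Cg^{-n}L^n\int_0^\infty m^{-1-n\delta}\exp\big(-\tfrac12A_0(nLm)^{-\delta}\big)\,dm\le Cg^{-n}L^{2n}.$$

Given $g$, the variable $Y-1$ is the sum of a Poisson process on $(0,1)$ with intensity $g\Lambda$. Its $j$th cumulant is $g\delta/(j-\delta)$, so $\mathbb E[L^{2n}\mid g]$ is a polynomial in $g$. Since $g$ has density $g^ne^{-g}/n!$, we get $\mathbb E[g^{-n}L^{2n}]<\infty$. Thus (17) is integrable.

**Step 3: the limit.** As $\varepsilon\to0$, we have $\sigma\to0$ and $A\to A_0$. For fixed $x$, the active stations beyond the first $n$ eventually do not cover, since their powers are at most $\sigma$. Write $t=\sum_jx_j$. Dominated convergence and $\mathbb Eg^{-n}=1/n!$ give
$$\varepsilon^{-n}P_{\rm out}\to\frac1{n!}\int e^{-A_0t^{-\delta}}\prod_{j=1}^n\Big(\sum_iq_ia_i\mathbf 1\{x_j\le\tau_it\}\Big)\Lambda^{\otimes n}(dx)<\infty.$$
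Substitute $x=ty$, with $y$ in the unit simplex. The limit becomes
$$\frac{\nu_0^{*n}(1)}{n!}\int_0^\infty t^{-1-n\delta}e^{-A_0t^{-\delta}}dt=\frac{\nu_0^{*n}(1)}{\delta nA_0^n}.$$
It is positive because $1/n<\tau$. This proves (6).

**Step 4: strongest-station association.** Order the powers of all stations as $S_1>S_2>\cdots$. Their law does not depend on $\varepsilon$, and their (tier, activity) marks are i.i.d. and independent of the powers.

Since $(n-1)\beta>1$, the event $S_n>S_1/((n-1)\beta)$ has positive probability. Require also that station 1 belongs to a tier with threshold $\beta$, and that stations $2,\dots,n$ are active. The combined event has probability equal to a positive constant times $\varepsilon^{n-1}$. On this event, the SIR of station 1 is at most $S_1/((n-1)S_n)<\beta$. ∎

## 7. Proof of Theorem 4

**Part (a).** Apply the multivariate Mecke formula to ordered $n$-tuples of distinct covering stations. Suppose $l$ specified members of the tuple are active, with powers $s_1,\dots,s_l$. The total power is then $J+\sum_js_j$, where $J$ has the law of $T$. Integrating over the tier and power of each idle member gives a factor $A(J+\sum_js_j)^{-\delta}$.

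Substitute $s_j=Jx_j/(1-\sigma)$, where now $\sigma=\sum_jx_j<1$. The total power becomes $J/(1-\sigma)$, and the Jacobian is $J^l(1-\sigma)^{-l-1}$. An active member of tier $i$ covers exactly when $x_j>\tau_i$. The contribution of these tuples is
$$\mathbb E[T^{-n\delta}]\,A^{n-l}\int_{\sigma<1}(1-\sigma)^{n\delta-1}\prod_{j=1}^l\Big(\delta x_j^{-1-\delta}\sum_ib_i\mathbf 1\{x_j>\tau_i\}\Big)dx.$$
Summing over the choices of active members gives
$$n!\,B_n=\mathbb E[T^{-n\delta}]\int_{[0,1)}(1-x)^{n\delta-1}\mu^{*n}(dx).$$
Formula (7) follows from
$$\mathbb E[T^{-n\delta}]=\frac1{\Gamma(n\delta)}\int_0^\infty z^{n\delta-1}e^{-Wz-\eta z^\delta}dz\le\frac{n!}{\eta^n\Gamma(1+n\delta)},$$
where equality holds in the last step if $W=0$.

At most $1/\min_i\tau_i$ active stations cover. Given the active stations, the number of covering idle stations is Poisson with mean $AT^{-\delta}$. Therefore
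$$1+\sum_{n\ge1}B_n=\mathbb E2^N\le C\,\mathbb Ee^{AT^{-\delta}}\le C\sum_{n\ge0}\frac{(A/\eta)^n}{\Gamma(1+n\delta)}<\infty.$$
We may thus take expectations term by term in $\mathbf 1\{N\ge1\}=\sum_{n\ge1}(-1)^{n-1}\binom Nn$.

**Part (b).** Let $N_t$ be the number of stations with score above $t$. It is nonincreasing in $t$, and $N=N_T$. For fixed $t>0$ and $\operatorname{Re}z\ge0$, the Poisson Laplace functional gives
$$\mathbb E\big[w^{N_t}e^{-zI}\big]=e^{-\Psi_w(t,z)}.$$
For $|y|\ge1/(\tau_1t)$,
$$\operatorname{Re}\Psi_w(t,\mathrm iy)\ge b_1\delta_1\int_0^{\tau_1t}(1-\cos yx)\,x^{-1-\delta_1}dx\ge c|y|^{\delta_1},$$
with $c>0$ independent of $t$. By Fourier inversion, the measure $\mathbb E[w^{N_t};T\in dx]$ has density
$$f(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{\mathrm iy(x-W)-\Psi_w(t,\mathrm iy)}dy.$$
This density is jointly continuous in $(t,x)$ for $t>0$, by dominated convergence.

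For any partition $W<t_0<\cdots<t_m$, the monotonicity of $N_t$ gives
$$\sum_j\int_{t_j}^{t_{j+1}}f(t_j,x)\,dx\le\mathbb E\big[w^N;t_0<T\le t_m\big]\le\sum_j\int_{t_j}^{t_{j+1}}f(t_{j+1},x)\,dx.$$
As the mesh tends to zero with the endpoints fixed, both sums converge to $\int_{t_0}^{t_m}f(t,t)\,dt$. Letting $t_0\downarrow W$ and $t_m\uparrow\infty$ proves (8). ∎

**Recovering the theorem of [1].** Suppose $W=0$ and $1<\beta_i<\infty$ for all $i$. Then every $\tau_i>1/2$, so only $l=0$ and $l=1$ contribute in part (a). Euler's transformation of the resulting incomplete beta integral gives
$$B_n=\frac{A^{n-1}}{\eta^n\Gamma(1+n\delta)}\Bigg[A+\sum_i\frac{b_i\,{}_2F_1\big(1,(n-1)\delta;1+n\delta;\frac1{1+\beta_i}\big)}{\beta_i^{\delta}(1+\beta_i)^{(n-1)\delta}}\Bigg].$$
For Rayleigh fading, $\mathbb EH_i^\delta=\Gamma(1+\delta)$. Grouping $\sum_n(-1)^{n-1}B_n$ by powers of $A$ then gives exactly Theorem 1 of [1].

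## References

1. H. S. Dhillon, R. K. Ganti, J. G. Andrews, Load-aware modeling and analysis of heterogeneous cellular networks, *IEEE Trans. Wireless Commun.* 12 (2013). arXiv:1204.1091.
2. P. Madhusudhanan, J. G. Restrepo, Y. Liu, T. X Brown, Analysis of downlink connectivity models in a heterogeneous cellular network via stochastic geometry, *IEEE Trans. Wireless Commun.* 15 (2016). See also arXiv:1206.4723.
3. B. Błaszczyszyn, H. P. Keeler, Studying the SINR process of the typical user in Poisson networks by using its factorial moment measures. arXiv:1401.4005.
4. D. A. Darling, The influence of the maximum term in the addition of independent random variables, *Trans. Amer. Math. Soc.* 73 (1952).
5. H. P. Keeler, B. Błaszczyszyn, SINR in wireless networks and the two-parameter Poisson–Dirichlet process. arXiv:1406.1957.
6. C. Godrèche, S. N. Majumdar, G. Schehr, Statistics of the longest interval in renewal processes. arXiv:1412.7381.
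7. G. George, A. Lozano, M. Haenggi, Massive MIMO forward link analysis for cellular networks. arXiv:1811.00110.
8. S. Lee, K. Huang, Coverage and economy of cellular networks with many base stations. arXiv:1202.6501.
9. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
10. V. Muñoz, R. Pérez-Marco, Unified treatment of explicit and trace formulas via Poisson–Newton formula, *Comm. Math. Phys.* 336 (2015).
11. K. S. Berenhaut, R. Lund, Geometric renewal convergence rates from hazard rates, *J. Appl. Probab.* 38 (2001).
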